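\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On the ratio of consecutive values\\ of the sum-of-squares function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(n)$ count the representations of $n$ as a sum of two squares.
We give a short proof of a theorem of V.~V.~Iudelevich, in the slightly
sharper form
$$
\sum_{\substack{n\le x\\ r(n+1)\ne0}}\frac{r(n)}{r(n+1)}
=\frac{c_1x}{(\ln x)^{3/4}}+O\left(\frac{x(\ln\ln x)^2}{\ln x}\right).
$$
The only estimate for exponential sums that we quote is Weil's bound,
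and no theorem of Bombieri--Vinogradov type is used.
\end{abstract}

\section{Introduction}

Sums of the shape $\sum_{n\le x}f_1(n)f_2(n+1)$ measure how the
factorizations of neighbouring integers interact. The classical case is
that of the divisor function, $f_1=f_2=\tau$, settled by Ingham
\cite{Ingham}. A.~A.~Karatsuba asked about the sum of the ratios
$\tau(n)/\tau(n+1)$. Luca and Shparlinski \cite{LS} showed that it has
order $x\sqrt{\ln x}$, and Korolev \cite{Korolev} found its asymptotics.

Iudelevich \cite{I1,I2} took up the same question for
$r(n)=\#\{(a,b)\in\mathbb Z^2:a^2+b^2=n\}$, that is, for the sum
$$
Q(x)=\sum_{\substack{n\le x\\ r(n+1)\ne0}}\frac{r(n)}{r(n+1)}.
$$
The main theorem of \cite{I2} is the following statement, with the larger
remainder $O_\varepsilon(x(\ln x)^{-1+\varepsilon})$.

\begin{theorem}\label{main}
As $x\to+\infty$,
$$
Q(x)=\frac{c_1x}{(\ln x)^{3/4}}+O\left(\frac{x(\ln\ln x)^2}{\ln x}\right),
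$$
where
$$
c_1=\frac{\pi^{3/4}}{2\Gamma(1/4)}\prod_{p\equiv1\md4}
\left(\frac{p-1}{p+1}\right)^{1/4}
\left(\frac1{p-1}+(p-1)\ln\frac p{p-1}\right).
$$
\end{theorem}

The proof in \cite{I2} expands $r(n)$ as a sum over divisors and studies
$1/r$ in progressions to moduli a little beyond $\sqrt x$. This takes an
analogue of the Bombieri--Vinogradov theorem, derived from zero-density
estimates, and then the dispersion method in the form of Fouvry and
Radziwi{\l}{\l} \cite{FR}, with the bound of Bettin and Chandee \cite{BC}
for trilinear forms with Kloosterman fractions. There are general theorems
on multiplicative functions to such moduli \cite{FR,FT,GS}, but their
proofs rest on the same tools or on deeper ones.

Our argument needs $1/r$ only to moduli bounded by a power of $\ln x$.
Let $\chi$ be the non-principal character modulo $4$ and let
$R=(\ln x)^{20}$. In the formula $r(n)/4=\sum_{uv=n}\chi(u)$ we separate
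the part
$$
g(n)=\sum_{\substack{uv=n\\ u,v>R}}\chi(u)
$$
from the rest (\S3). Because $\chi$ is odd, the sum of $g$ over a
progression has no main term, and Weil's bound shows that it is small for
moduli up to $x^{3/5}$. As $3/5>1/2$, this at once bounds the correlations
$\sum_m g(mp_1-1)g(mp_2-1)$ for small distinct primes $p_1,p_2$ (\S4).
The Cauchy--Schwarz inequality and a sieve then show that $g(n-1)$ is
almost orthogonal to every multiplicative function bounded by $1$ (\S5).
Only upper bounds occur up to this point, so there are no main terms to be
computed and matched. The factorizations with $\min(u,v)\le R$ give the
main term, by the Siegel--Walfisz theorem and one mean value of a
multiplicative function (\S6).

The ingredients have the following sources. The reduction to correlations
goes back to K\'atai \cite{Katai} and to Bourgain, Sarnak and Ziegler
\cite{BSZ}. We carry it out with Ramar\'e's identity, as Green \cite{Green}
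does; an equivalent weighting is used in \cite{I2}. The closest earlier
arguments are those of Jiang and L\"u. In \cite{JL1} they apply this
reduction to coefficients of a cusp form in place of $g$, quoting a shifted
convolution estimate for the correlations. In \cite{JL2} they apply it to
$\tau$, using asymptotic formulas for the binary additive divisor problem,
and they remark that one might instead subtract an approximant from $\tau$.
Lemma~\ref{AP} adapts the method of Selberg and Hooley for $\tau$ in
progressions; see \cite{Smith,Tolev} for $r$, and \cite[\S3.5]{TT} for a
related Fourier expansion. Formula \eqref{hooley} is of a kind found in
Hooley's book \cite[Ch.~5]{Hooley}, and we use it as in \cite{I2}. What the
present paper adds is the choice of $g$, for which the correlation estimate
and the sieve estimate both follow from a single short lemma.

\section{Auxiliary Results}

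Throughout, $x$ is large, $p$ denotes a prime, and
$$
\LL=\ln x,\qquad R=\LL^{20},\qquad z=x^{1/20}.
$$
We write $e(t)=e^{2\pi it}$, and $\II(A)$ is $1$ or $0$ according as $A$
holds or not. We use freely Mertens' estimates and the elementary bounds
$$
\tau(n)\ll_\varepsilon n^\varepsilon,\quad
\sum_{n\le x}\tau^2(n)\ll x\LL^3,\quad
\sum_{n\le x}\frac{\tau^k(n)}n\ll_k\LL^{2^k},\quad
\sum_{1\le l\le X}(l,n)\le X\tau(n).
$$
A sum of $\chi$ over an interval is at most $1$ in absolute value. By
M\"obius inversion, for every bounded interval $I$ and every $n\ge1$,
\begin{equation}\label{chi}
\Bigl|\sum_{l\in I,\ (l,n)=1}\chi(l)\Bigr|\le\tau(n).
\end{equation}

We quote four classical theorems.

\begin{theorem}[Weil's bound; {\cite[Corollary 11.12]{IK}}]\label{weil}
For all integers $a,b$ and $q\ge1$,
$$
\Bigl|\sum_{u \bmod q,\ (u,q)=1}e\Bigl(\frac{au+b\bar u}q\Bigr)\Bigr|
\le\tau(q)\,(a,b,q)^{1/2}q^{1/2},
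$$
where $u\bar u\equiv1\md q$.
\end{theorem}

\begin{theorem}[Selberg's sieve; {\cite[Ch.~3]{HR}}]\label{sieve}
There are real numbers $\lambda_\ell$ with $|\lambda_\ell|\le\tau^2(\ell)$,
supported on the integers $\ell\le z^2$ composed of primes from $(R,z]$,
such that $\lambda_1=1$ and
$$
\theta(n):=\sum_{\ell\mid n}\lambda_\ell\ge0\quad(n\ge1),\qquad
\sum_\ell\frac{\lambda_\ell}\ell\ll\frac{\ln R}{\ln z}.
$$
\end{theorem}

\begin{theorem}[Siegel--Walfisz; {\cite[Corollary 5.29]{IK}}]\label{SW}
For every $A>0$, uniformly for $X\ge2$, $q\ge1$ and $(b,q)=1$,
$$
\pi(X;q,b)=\frac{\operatorname{li}X}{\varphi(q)}
+O_A\bigl(X(\ln X)^{-A}\bigr).
$$
\end{theorem}

\begin{theorem}[Landau--Selberg--Delange; see {\cite[Theorem 1]{GK}}]
\label{LSD}
Let $\rho$ be a fixed multiplicative function with $|\rho|\le\tau$, and
suppose that $\sum_{p\le X}\rho(p)\ln p=\kappa X+O(X(\ln X)^{-4})$ for
$X\ge2$, where $\kappa>0$. Then
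$$
\sum_{n\le x}\rho(n)=\frac{x\LL^{\kappa-1}}{\Gamma(\kappa)}
\prod_p\Bigl(\Bigl(1-\frac1p\Bigr)^{\kappa}
\sum_{\nu\ge0}\frac{\rho(p^\nu)}{p^\nu}\Bigr)+O(x\LL^{\kappa-2}).
$$
\end{theorem}

Products over primes are taken in increasing order of $p$.

\section{Splitting of the sum $Q(x)$}

Put $f(n)=4/r(n)$ if $r(n)\ne0$, and $f(n)=0$ otherwise. This function is
multiplicative, $0\le f\le1$, and
\begin{equation}\label{f}
f(2^\nu)=1,\qquad f(p^\nu)=
\begin{cases}
1/(\nu+1),&p\equiv1\md4,\\
\II(2\mid\nu),&p\equiv3\md4.
\end{cases}
\end{equation}
Let $g$ be as in the introduction, so that $|g(n)|\le\tau(n)$ for $n\ge1$
and $g(n)=0$ for $0\le n\le R^2$. For any integer $n$ define
$$
w_d(n)=
\begin{cases}
\chi(d)+\chi(n/d),&d\mid n,\\
0,&d\nmid n.
\end{cases}
$$
If $uv>R^2$, then at most one of $u,v$ is $\le R$. Hence
\begin{equation}\label{split}
\frac{r(n)}4=\sum_{d\le R}w_d(n)+g(n)\qquad(n>R^2).
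\end{equation}
We insert this into $Q(x)=\sum_{n\le x}f(n+1)r(n)/4$ and shift the variable
by one. Estimating the terms with $n\le R^2$ and the last term trivially,
we get
\begin{equation}\label{Q}
Q(x)=Q^{MT}+Q^{Err}+O(\sqrt x),
\end{equation}
where
$$
Q^{MT}=\sum_{d\le R}\sum_{n\le x}f(n)w_d(n-1),\qquad
Q^{Err}=\sum_{n\le x}f(n)g(n-1).
$$

\section{Estimation of sums involving $g$}

\begin{lemma}\label{AP}
Let $1\le q\le x^{3/5}$, let $a$ be any integer, and let $I\subseteq[0,x]$
be an interval. Then
$$
\sum_{\substack{n\in I\\ n\equiv a\md q}}g(n)
\ll\frac{x\,(a,q)\,\tau^2(q)}{qR}.
$$
\end{lemma}

\begin{proof}
It is enough to treat $I=[0,X]$ with $X\le x$. The progression splits into
four classes $a'$ modulo $4q$, each with $(a',4q)\le4(a,q)$. So we may
assume instead that $4\mid q$ and $q\le4x^{3/5}$. Put $\Delta=(a,q)$.
We have to sum the function
$$
F(u,v)=\chi(u)\,\II(uv\equiv a\md q)
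$$
over the integer points of the region
$\mathcal H=\{u>R,\ v>R,\ uv\le X\}$. Let
$$
\hat F(s,t)=\sum_{u,v\bmod q}F(u,v)\,e\Bigl(\frac{su+tv}q\Bigr).
$$
Since $F(-u,-v)=-F(u,v)$, we have $\hat F(0,0)=0$. In the Fourier expansion
of $F$ we collect the terms with $t=0$, those with $s=0$, and the rest.
This gives $F(u,v)=\alpha(u)+\beta(v)+F_0(u,v)$, where
\begin{gather*}
\alpha(u)=\frac1q\sum_{v\bmod q}F(u,v),\qquad
\beta(v)=\frac1q\sum_{u\bmod q}F(u,v),\\
F_0(u,v)=\frac1{q^2}\sum_{\substack{s,t\bmod q\\ s,t\not\equiv0}}
\hat F(s,t)\,e\Bigl(-\frac{su+tv}q\Bigr).
\end{gather*}

\emph{Contribution of $\alpha$ and $\beta$.} Let $k=(n,q)$. If $k\nmid a$,
then $\alpha(n)=\beta(n)=0$. If $k\mid a$, then $un\equiv a\md q$ is
equivalent to $u(n/k)\equiv a/k\md{q/k}$ and has $k$ solutions $u$ modulo
$q$. Hence
$$
\alpha(n)=\frac kq\,\chi(k)\chi(n/k),\qquad
\beta(n)=\frac kq\,\chi(a/k)\chi(n/k)\,\II(4\mid q/k).
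$$
Indeed, if $4\mid q/k$, then every solution has
$\chi(u)=\chi(a/k)\chi(n/k)$. If $4\nmid q/k$, then adding
$\operatorname{lcm}(2,q/k)\equiv2\md4$ permutes the solutions and reverses
the sign of $\chi(u)$.

Thus both functions have the form $\xi_k\,\chi(n/k)$, where $\xi_k$ depends
on $n$ only through $k$, and $|\xi_k|\le\Delta/q$. We write $n=kl$ with
$(l,q/k)=1$ and apply \eqref{chi} for each $k\mid q$. It follows that the
sum of $\alpha$ or $\beta$ over any interval is at most $\Delta\tau^2(q)/q$
in absolute value. The integer points of $\mathcal H$ lie in at most $x/R$
rows and at most $x/R$ columns, each of which is an interval. So $\alpha$
and $\beta$ contribute $O(x\Delta\tau^2(q)/(qR))$.

\emph{Contribution of $F_0$.} In $\hat F(s,t)$ write $u=kl$ with $k=(u,q)$.
Only odd $k$ dividing $a$ contribute, and for these $4\mid q/k$. The
variable $v$ runs over the class $(a/k)\bar l$ modulo $q/k$, and the sum
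over $v$ vanishes unless $k\mid t$. Therefore
$$
\hat F(s,t)=\sum_{\substack{k\mid(\Delta,t)\\ k\text{ odd}}}k\chi(k)
\sum_{\substack{l\bmod q/k\\ (l,q/k)=1}}\chi(l)\,
e\Bigl(\frac{sl+(at/k^2)\bar l}{q/k}\Bigr).
$$
Substituting $\chi(l)=(e(l/4)-e(-l/4))/(2i)$ and using Theorem~\ref{weil},
we find
$$
|\hat F(s,t)|\le\sum_{k\mid(\Delta,t)}k\,\tau(q)
\Bigl(\frac{at}{k^2},\frac qk\Bigr)^{1/2}\Bigl(\frac qk\Bigr)^{1/2}
\le\tau^2(q)\,q^{1/2}\Delta\,(t,q).
$$
Summing geometric progressions, we get for any bounded intervals $I_1,I_2$
\begin{equation}\label{box}
\sum_{u\in I_1}\sum_{v\in I_2}F_0(u,v)
\ll\sum_{0<|s|,|t|\le q/2}\frac{|\hat F(s,t)|}{|st|}
\ll_\varepsilon\Delta q^{1/2}x^\varepsilon.
\end{equation}

Let $\delta=x^{-1/20}$. We cover $\mathcal H$ by the $O(\LL/\delta)$
disjoint rectangles
$$
U<u\le(1+\delta)U,\quad R<v\le X/U,\qquad
\text{where } U=R(1+\delta)^j\le x,\ j=0,1,\dots
$$
Their points outside $\mathcal H$ satisfy $X<uv\le X+\delta x$. We have
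$|F_0(u,v)|\le\II(uv\equiv a\md q)+2\Delta/q$ and $\delta x\ge q$, so by
the divisor bound these points contribute
$O_\varepsilon(\Delta\delta x^{1+\varepsilon}/q)$. With \eqref{box} and
$q^{3/2}\ll x^{9/10}$ this gives
$$
\sum_{(u,v)\in\mathcal H}F_0(u,v)
\ll_\varepsilon\Delta x^{2\varepsilon}
\Bigl(\frac{q^{1/2}}\delta+\frac{\delta x}q\Bigr)
\ll\frac{\Delta x^{19/20+2\varepsilon}}q .
$$
For $\varepsilon=1/100$ this is $O(\Delta x/(qR))$.
\end{proof}

For primes $p_1,p_2\in(R,z]$ put
$$
C(p_1,p_2)=\sum_{m\le x/\max(p_1,p_2)}g(mp_1-1)\,g(mp_2-1).
$$

\begin{lemma}\label{corr}
If $p_1\ne p_2$, then
$$
C(p_1,p_2)\ll\frac x{p_1R}\sum_{d\le\sqrt x}
\frac{(p_1-p_2,d)\,\tau^2(d)}d.
$$
\end{lemma}

\begin{proof}
Denote the smaller of $u,v$ in the definition of $g$ by $d$, and the
residue of the other one modulo $4$ by $j$. Then for $0\le n\le x$
$$
g(n)=\sum_{R<d\le\sqrt x}\ \sum_{j=0}^3\II(n\equiv jd\md{4d})
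\bigl(\chi(d)\,\II(n\ge d^2)+\chi(j)\,\II(n>d^2)\bigr).
$$
We apply this to $n=mp_2-1$ and fix $d$ and $j$. The inequalities restrict
$m$ to intervals. The congruence is insoluble if $p_2\mid d$, and otherwise
it confines $m$ to one class $m_0$ modulo $4d$. In that case $mp_1-1$ runs
over the members of the class $a=m_0p_1-1$ modulo $q=4dp_1$ in a
subinterval of $[0,x]$. Here $q\le4z\sqrt x\le x^{3/5}$ and
$\tau(q)\le6\tau(d)$. Since $p_1\nmid a$ and $p_2a\equiv p_1-p_2\md d$, we
also have $(a,q)\le4(p_1-p_2,d)$. It remains to apply Lemma~\ref{AP} and
to sum over $d$ and $j$.
\end{proof}

\section{Estimation of $Q^{Err}$}

Here we prove that
\begin{equation}\label{err}
Q^{Err}\ll x(\ln\LL)^2/\LL.
\end{equation}
We use only that $f$ is multiplicative and $|f|\le1$.

Let $\mathcal P$ be the set of primes in $(R,z]$, and let $\omega(n)$ be
the number of $p\in\mathcal P$ dividing $n$. Put
$$
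\tilde f(n)=\sum_{\substack{mp=n\\ p\in\mathcal P}}
\frac{f(m)f(p)}{\omega(m)+1}.
$$
This sum has $\omega(n)$ terms, and $\omega(m)+1\ge\omega(n)$ in each of
them, so $|\tilde f|\le1$. If $\omega(n)\ge1$ and $p^2\nmid n$ for all
$p\in\mathcal P$, then $\tilde f(n)=f(n)$; this is Ramar\'e's identity.
The integers $n\le x$ divisible by $p^2$ for some $p\in\mathcal P$ number
$O(x/R)$. By the Cauchy--Schwarz inequality, the sum of $|g(n-1)|$ over
them is $O(x\LL^{3/2}R^{-1/2})$. Consequently
$$
Q^{Err}\ll|S_1|+S_2+\frac x\LL,\qquad
S_1=\sum_{n\le x}\tilde f(n)g(n-1),\quad
S_2=\sum_{\substack{n\le x\\ \omega(n)=0}}|g(n-1)|.
$$

\emph{The sum $S_1$.} Write $p\sim P$ for $p\in\mathcal P\cap(P,2P]$.
Then $|S_1|$ is at most the sum of the $O(\LL)$ quantities
$$
T(P)=\sum_{m\le x/P}\Bigl|\sum_{p\sim P,\ p\le x/m}f(p)g(mp-1)\Bigr|,
\qquad P=2^jR\le z,\ j=0,1,\dots
$$
The Cauchy--Schwarz inequality gives
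$$
T(P)^2\le\frac xP\sum_{p_1,p_2\sim P}|C(p_1,p_2)|.
$$
The terms with $p_1=p_2$ add up to at most
$\sum_{n\le x}\omega(n)g^2(n-1)\ll x\LL^4$. By Lemma~\ref{corr}, the other
terms add up to
$$
\ll\frac x{PR}\sum_{d\le\sqrt x}\frac{\tau^2(d)}d\cdot
P\sum_{1\le l\le P}(l,d)
\le\frac{xP}R\sum_{d\le\sqrt x}\frac{\tau^3(d)}d\ll\frac{xP\LL^8}R.
$$
As $P\ge R=\LL^{20}$, we obtain $T(P)\ll x\LL^{-6}$, and so
$S_1\ll x\LL^{-5}$.

\emph{The sum $S_2$.} Since $r(n)\ge0$ and $w_d(n)\le2$, formula
\eqref{split} shows that $-g(n)\le2\sum_{d\le R}\II(d\mid n)$. This is also
true for $0\le n\le R^2$, where $g$ vanishes. Thus
$$
|g(n)|\le g(n)+4\sum_{d\le R}\II(d\mid n)\qquad(n\ge0).
$$
The function $\theta$ of Theorem~\ref{sieve} is non-negative, and
$\theta(n)=1$ when $\omega(n)=0$. Hence
$$
S_2\le\sum_{n\le x}\theta(n)|g(n-1)|
\le\sum_\ell\lambda_\ell\sum_{\substack{n\le x\\ \ell\mid n}}g(n-1)
+4\sum_{d\le R}\sum_\ell\lambda_\ell
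\sum_{\substack{n\le x,\ \ell\mid n\\ n\equiv1\md d}}1.
$$
By Lemma~\ref{AP} with $q=\ell$ and $a=-1$, the first term on the right is
$$
\ll\frac xR\sum_{\ell\le z^2}\frac{\tau^4(\ell)}\ell\ll x\LL^{-4}.
$$
In the second term $(d,\ell)=1$, because the prime factors of $\ell$ exceed
$R$. So the innermost sum is $x/(d\ell)+O(1)$, and the term is
$$
\ll\frac{x(\ln R)^2}{\ln z}+Rz^3\ll\frac{x(\ln\LL)^2}\LL.
$$
This establishes \eqref{err}.

\section{Asymptotics of $Q^{MT}$}

We first replace $w_d(n-1)$ by its average over residue classes.

\begin{lemma}\label{small}
Uniformly for $d\le R$,
$$
\sum_{n\le x}f(n)w_d(n-1)=\frac{\chi(d)}{\varphi(d)}
\sum_{\substack{n\le x\\ (n,d)=1}}f(n)\bigl(1+\chi(n-1)\bigr)
+O\Bigl(\frac x{R^2}\Bigr).
$$
\end{lemma}

\begin{proof}
We must show that $\sum_{n\le x}f(n)\Phi(n)\ll x/R^2$, where
$$
\Phi(n)=w_d(n-1)-\frac{\chi(d)}{\varphi(d)}\bigl(1+\chi(n-1)\bigr)
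\II((n,d)=1).
$$
This function is bounded and has period $4d$. Let $G$ be the set of reduced
residues $b$ modulo $4d$ with $b\equiv1\md4$. We claim that
\begin{equation}\label{zero}
\sum_{b\in G}\Phi(bm)=0\qquad\text{for every integer }m.
\end{equation}
If $d$ is odd, then $\chi((n-1)/d)=\chi(d)\chi(n-1)$ for $d\mid n-1$, so
$$
\Phi(bm)=\chi(d)\bigl(1+\chi(m-1)\bigr)
\Bigl(\II(bm\equiv1\md d)-\frac{\II((m,d)=1)}{\varphi(d)}\Bigr).
$$
As $b$ runs once over the reduced residues modulo $d$, the sum is zero.
If $d$ is even, then $\Phi(n)=\chi((n-1)/d)$ for $d\mid n-1$, and
$\Phi(n)=0$ otherwise. For even $m$ every term of \eqref{zero} vanishes.
For odd $m$ the map $b\mapsto b+2d$ permutes $G$ and reverses the sign of
$\Phi(bm)$. This proves \eqref{zero}.

Let $y=\exp(\sqrt\LL)$ and $\sigma=1-1/\ln y$. Since $p^{-\sigma}\le e/p$
for $p\le y$, the number of $n\le x$ with no prime factor above $y$ is at
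most
$$
x^\sigma\prod_{p\le y}(1-p^{-\sigma})^{-1}\ll x\LL^2/y.
$$
Only $O(x/y)$ integers $n\le x$ are divisible by the square of a prime
$p>y$. Both sets may be discarded. Every other $n\le x$ is uniquely of the
form $n=mp$ with $y_m<p\le x/m$, where $y_m$ is the maximum of $y$ and the
prime factors of $m$. By \eqref{f}, $f(n)=\frac12f(m)\,\II(p\equiv1\md4)$.
As $y>4d$, the contribution of a given $m$ with $y_m<x/m$ equals
$$
\frac{f(m)}2\sum_{b\in G}\Phi(bm)\bigl(\pi(x/m;4d,b)-\pi(y_m;4d,b)\bigr).
$$
We apply Theorem~\ref{SW}. The main terms cancel by \eqref{zero}, leaving
$O_A(Rxm^{-1}\LL^{-A/2})$. Summation over $m\le x$ with $A=122$ finishes
the proof.
\end{proof}

Summing over $d\le R$, we obtain
\begin{equation}\label{MT}
Q^{MT}=\sum_{n\le x}f(n)\bigl(1+\chi(n-1)\bigr)
\sum_{\substack{d\le R\\ (d,n)=1}}\frac{\chi(d)}{\varphi(d)}
+O\Bigl(\frac xR\Bigr).
\end{equation}
By the identity $d/\varphi(d)=\sum_{k\mid d}\mu^2(k)/\varphi(k)$, the inner
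sum equals
$$
\sum_{(k,n)=1}\frac{\mu^2(k)\chi(k)}{k\varphi(k)}
\sum_{\substack{l\le R/k\\ (l,n)=1}}\frac{\chi(l)}l.
$$
By \eqref{chi} and partial summation, extending the sum over $l$ to
infinity changes it by
$O(\tau(n)\min(1,k/R))=O(\tau(n)\sqrt{k/R})$. Since $L(1,\chi)=\pi/4$, it
follows that
\begin{equation}\label{hooley}
\sum_{\substack{d\le R\\ (d,n)=1}}\frac{\chi(d)}{\varphi(d)}
=\frac\pi4\,E(n)\prod_p\gamma_p+O\Bigl(\frac{\tau(n)}{\sqrt R}\Bigr),
\end{equation}
where
$$
\gamma_p=1+\frac{\chi(p)}{p(p-1)},\qquad
E(n)=\prod_{p\mid n}\frac{1-\chi(p)/p}{\gamma_p}.
$$

The factor $1+\chi(n-1)$ equals $1$, $2$ or $0$ according as $n$ is odd,
$n\equiv2\md4$ or $4\mid n$. It is therefore multiplicative in $n$, and so
is
$$
\rho(n)=f(n)\bigl(1+\chi(n-1)\bigr)E(n).
$$
We have $E(2)=1$ and $0<E(p)\le8/5$, whence $0\le\rho\le\tau$. Also
$\rho(p)=\frac12\II(p\equiv1\md4)+O(1/p)$. By Theorem~\ref{SW} for the
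modulus $4$, Theorem~\ref{LSD} applies to $\rho$ with $\kappa=1/4$. So
\eqref{MT} and \eqref{hooley} give
\begin{equation}\label{MT2}
Q^{MT}=\frac{cx}{\LL^{3/4}}+O\Bigl(\frac x{\LL^{7/4}}\Bigr),\qquad
c=\frac\pi{4\Gamma(1/4)}\prod_p\Bigl(1-\frac1p\Bigr)^{1/4}s_p,
\end{equation}
where $s_p=\gamma_p\sum_{\nu\ge0}\rho(p^\nu)p^{-\nu}$.

It remains to check that $c=c_1$. We have $s_2=2$. For odd $p$ we have
$s_p=\gamma_p+(1-\chi(p)/p)\sum_{\nu\ge1}f(p^\nu)p^{-\nu}$, and \eqref{f}
yields
$$
s_p=
\begin{cases}
\dfrac1{p-1}+(p-1)\ln\dfrac p{p-1},&p\equiv1\md4,\\[2mm]
1,&p\equiv3\md4.
\end{cases}
$$
Moreover, for $X\ge2$,
$$
\prod_{p\le X}\Bigl(1-\frac1p\Bigr)
=\frac12\prod_{p\le X}\Bigl(1+\frac{\chi(p)}p\Bigr)
\prod_{\substack{p\le X\\ p\equiv1\md4}}\frac{p-1}{p+1},
$$
and $\prod_p(1+\chi(p)/p)=L(1,\chi)\prod_{p>2}(1-p^{-2})=2/\pi$. Hence
$$
c=\frac\pi{4\Gamma(1/4)}\cdot2\pi^{-1/4}
\prod_{p\equiv1\md4}\Bigl(\frac{p-1}{p+1}\Bigr)^{1/4}s_p=c_1.
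$$
Theorem~\ref{main} now follows from \eqref{Q}, \eqref{err} and
\eqref{MT2}.\qed

\end{document}
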